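\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, url, enumerate, mathrsfs}
\usepackage[margin=2cm]{geometry}

\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tran}{\mathrm{Tran}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\genset}[1]{\langle#1\rangle}
\newcommand{\J}{\mathscr{J}}
\newcommand{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newcounter{claimcounter}
\numberwithin{claimcounter}{equation}
\newtheorem{claim}[claimcounter]{Claim}

\begin{document}

\title{Membership, presentations and congruences\\ for semigroups based on digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
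\maketitle

\begin{abstract}
An arc $(a,b)$ of a digraph $D$ can be read as the transformation that sends $a$ to $b$ and moves nothing else, and these transformations generate a semigroup $\genset D$. For every strongly connected $D$ we describe the elements of $\genset D$, give a presentation of polynomial size, and classify the congruences.

Our main result applies well beyond digraphs. Fix $k$, and let $S$ be given by generators of degree $n$ and rank at least $n-k$. We decide whether $S$ is regular and, if it is, find its $\J$-classes and maximal subgroups and test membership in it. The time taken is polynomial in the size of the input and the number of regular $\J$-classes. In particular, membership in $\genset D$ can be tested in polynomial time when $D$ has one strong component. With two strong components the problem is NP-complete.
\end{abstract}

\section{Introduction}

Let $\Tran_n$ be the monoid of all functions from $[n]=\{1,\ldots,n\}$ to itself, composed from left to right. The \textit{rank} of such a transformation is the size of its image, and its \textit{defect} is $n$ minus its rank. The idempotents of defect $1$ are the maps $(a\to b)$, $a\ne b$, which send $a$ to $b$ and fix every other point. We call them \textit{arcs}, so that a set of arcs is the same thing as a digraph $D$ on $[n]$. The semigroup they generate is written $\genset D$ and is said to be \textit{arc-generated}.

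These semigroups go back to Rhodes~\cite{R10}. The complete graph gives the semigroup $\Sing_n$ of all singular transformations~\cite{H66}, and the path gives the singular order-preserving ones~\cite{A62}. Horv\'ath, Nehaniv and Podoski~\cite{HNP17} determined the maximal subgroups of $\genset D$. East, Gadouleau and Mitchell~\cite{EGM19} studied the cycles of its elements, and classified the digraphs for which it has various properties, such as being congruence-free. Regularity is treated in~\cite{YY06}, lengths of words in~\cite{CCGM17}, and graph minors in~\cite{ADN26}. Three basic questions appear to have been answered only for special families of digraphs. Which transformations belong to $\genset D$? What are its defining relations? What are its congruences?

The first is an instance of a central problem of computational semigroup theory. Membership in a permutation group can be tested in polynomial time by the Schreier--Sims method~\cite{FHL80,S03}. For transformation semigroups the problem is PSPACE-complete~\cite{K77}, even for inverse semigroups~\cite{FSTW25}, and the tractable classes found by restricting to a variety are very small~\cite{BMT92,FSTW25}. The general algorithms of~\cite{LPRR02,EEMP19} avoid listing the elements of the subgroups, but they do list the images of the elements. Thus they handle $2^n-1$ sets for $\Tran_n$, which has only $n$ $\J$-classes.

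Our main result, Theorem~\ref{th:main}, shows that this enumeration is unnecessary for regular semigroups whose generators have bounded defect. For these there is an analogue of the Schreier--Sims algorithm whose cost is governed by the number of $\J$-classes, and which also verifies regularity. It runs in polynomial time whenever the ideals form a chain. We show that neither regularity nor the bound on the defect can be dropped unless $\mathrm P=\mathrm{NP}$. The algorithm uses Schreier's method of producing generators and Sims's method of discarding them. The passage between orbit representatives of nearby sizes is reminiscent of Schmalz's subgroup ladders~\cite{S90}.

On the second question, presentations are known for paths~\cite{A62}, for complete graphs~\cite{E13}, and for the Catalan monoids of directed trees~\cite{S96}. On the third, Mal'cev~\cite{M52} found the congruences of $\Tran_n$. His result has since been extended to the monoids preserving an order or an orientation, among others; see~\cite{FGJ09} and the general framework of East and Ru\v{s}kuc~\cite{ER23}. We answer both questions for all strongly connected digraphs, and in each case for a larger class of semigroups.

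Section~\ref{sec:prelim} fixes terminology and states the results that we quote. Section~\ref{sec:member} contains the algorithm, a combinatorial description of the elements of $\genset D$ for strongly connected $D$, and the hardness results. In Section~\ref{sec:pres} we construct presentations of polynomial size, and show that acyclic digraphs can need exponentially many relations. In Section~\ref{sec:cong} we extend Mal'cev's theorem to every transformation semigroup containing a strongly connected set of arcs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Digraphs}

A \textit{graph} is a digraph that contains the reverse of each of its arcs. A connected graph on at least two vertices is \textit{non-separable} if it has no cut vertex, and a \textit{block} is a maximal non-separable subgraph. The graph $\theta_0$ is a hexagon with a seventh vertex joined to two opposite vertices.

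Think of a set $A$ of vertices as being occupied by pebbles. A \textit{slide} is an arc $(a\to b)$ with $a\in A$ and $b\notin A$. In a graph it can be undone by the slide $(b\to a)$. A sequence of slides \textit{realises} a bijection from $A$ to another set of vertices.

\begin{lemma}\label{lem:slide}
In a connected graph, any set of vertices can be taken by slides to any other set of the same size.
\end{lemma}
\begin{proof}
It is enough to exchange $a\in A$ for $b\notin A$, and we use induction on their distance. Let $c$ follow $a$ on a shortest path to $b$. If $c\notin A$, slide $a$ to $c$ and then, unless $c=b$, exchange $c$ for $b$. If $c\in A$, exchange $c$ for $b$ and then slide $a$ to $c$.
\end{proof}

\begin{theorem}[Wilson~\cite{W74}]\label{th:wilson}
Let $v$ be a vertex of a non-separable graph $B$. The group of permutations of $B\setminus\{v\}$ realised by slides is trivial if $B$ is an edge, is the cyclic group of rotations if $B$ is a cycle, and is the $3$-transitive group $\mathrm{PGL}_2(5)$ if $B=\theta_0$. In all other cases it is the alternating group if $B$ is bipartite, and the symmetric group if not.
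\end{theorem}

\begin{theorem}[Kornhauser, Miller and Spirakis~\cite{KMS84}]\label{th:kms}
A bijection realised by slides in a graph with $n$ vertices is realised by $O(n^3)$ slides.
\end{theorem}

\subsection{Semigroups and monoids}

Our terminology follows~\cite{H95}. For $S\le\Tran_n$, we write $S^1$ for $S$ together with the identity map. An element $\alpha$ is \textit{regular} if $\alpha\in\alpha S\alpha$, and $S$ is regular if all its elements are. Two elements are \textit{$\J$-related} if they generate the same ideal, and a $\J$-class is regular if it contains an idempotent. Idempotents $e,f$ of a finite semigroup are $\J$-related exactly when $e=xy$ and $f=yx$ for some $x,y$. The \textit{kernel} of a function is the equivalence relation of having the same value, and a \textit{transversal} of it is a set meeting each class once.

We use without further comment that membership in a permutation group given by generators can be tested in polynomial time~\cite{FHL80,S03}.

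\subsection{Arc-generated semigroups}

If $(a\to b)$ lies on a cycle of $D$, then $(b\to a)\in\genset D$; see~\cite[Lemma~2.3]{YY06}. Indeed, it is a product of $O(n^2)$ arcs of that cycle~\cite[Section~2]{HNP17}. So a strongly connected digraph generates the same semigroup as its underlying graph.

Call $S\le\Tran_n$, $n\ge2$, \textit{arc-connected} if the arcs that belong to $S$ form a strongly connected digraph on $[n]$. This digraph is then a connected graph, the \textit{graph of $S$}. We do not require $S$ to be generated by its arcs. For example, $\Tran_n$ is arc-connected, as is every monoid containing the order-preserving maps.

\begin{proposition}\label{prop:green}
Let $S$ be arc-connected. Then the following hold:
\begin{enumerate}[\rm (i)]
\item every non-empty proper subset of $[n]$ is the image of an element of $S$;
\item $S$ is regular;
\item if $\alpha,\beta\in S$ and $\rk(\beta)\le\rk(\alpha)$, then $\beta\in S^1\alpha S^1$.
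\end{enumerate}
\end{proposition}
\begin{proof}
(i). Collapsing the leaves of a spanning tree one at a time gives an element of each rank less than $n$. Now apply Lemma~\ref{lem:slide}.

(ii). Let $p\in S^1$ take $\im(\alpha)$ to a transversal of $\ker(\alpha)$. Then $p\alpha$ permutes $\im(\alpha)$, so $\alpha=\alpha(p\alpha)^t$ for some $t\ge2$.

(iii). Choose $B\supseteq\im(\beta)$ of size $\rk(\alpha)$. Let $p\in S^1$ take $B$ to a transversal of $\ker(\alpha)$, and let $q\in S^1$ take $\im(\alpha)$ to $B$. Then $p\alpha q$ permutes $B$, so $\beta=\beta(p\alpha q)^t$ for some $t\ge1$.
\end{proof}

\section{Membership}\label{sec:member}

The main result of the paper is the following.

\begin{theorem}\label{th:main}
Fix $k\ge1$. There is a deterministic algorithm that takes a set $X\subseteq\Tran_n$ of transformations of defect at most $k$ and decides whether $\genset X$ is regular. If it is, then the algorithm
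\begin{enumerate}[\rm (i)]
\item finds, for each $\J$-class, the image of one of its idempotents and generators for the corresponding maximal subgroup, acting on that image; and
\item decides whether a given $\alpha\in\Tran_n$ belongs to $\genset X$.
\end{enumerate}
Its running time is polynomial in $n$, $|X|$ and the number of regular $\J$-classes of $\genset X$.
\end{theorem}

By Proposition~\ref{prop:green}, an arc-connected semigroup is regular and has at most $n$ $\J$-classes.

\begin{corollary}\label{cor:poly}
For fixed $k$, membership in arc-connected semigroups with generators of defect at most $k$ can be tested in polynomial time. In particular, this holds for $\genset D$ when $D$ is strongly connected.\qed
\end{corollary}

\subsection{Preliminary results}

In this subsection and the next, $X$ is as in Theorem~\ref{th:main} and $M=\genset X^1$. It suffices to prove the theorem for $M$, since the identity lies in $\genset X$ exactly when $X$ contains a permutation.

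An \textit{image set} is the image of an element of $M$. A \textit{morphism} $f\colon A\to B$ between image sets is a function that is the restriction of an element of $M$. Its rank is $|Af|$ and its defect is $|A|-|Af|$. The set $Af$ is again an image set, and restricting $f$ cannot increase its defect. An \textit{isomorphism} is a bijective morphism whose inverse is a morphism, and $\Aut(A)$ is the group of bijective morphisms $A\to A$.

Two idempotents are $\J$-related exactly when their images are isomorphic; this restates the criterion $e=xy$, $f=yx$. The maximal subgroup at an idempotent with image $A$ is isomorphic to $\Aut(A)$ by restriction.

A \textit{section} of a morphism $f$ with domain $A$ is a morphism $g\colon Af\to A$ such that $gf$ fixes $Af$ pointwise, and $f$ \textit{splits} if it has one. Thus $\alpha\in M$ is regular exactly when it splits. For $f$ to split it is enough that some $gf$ permutes $Af$, because we may then take a power. A \textit{retraction} of $A$ onto $C\subseteq A$ is a morphism $A\to C$ fixing $C$ pointwise. A \textit{child} of $A$ is an image set $C\subseteq A$ with $1\le|A\setminus C|\le k$. Finally, $M$ is \textit{$\rho$-regular} if all its elements of rank at least $\rho$ are regular.

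\begin{lemma}\label{lem:basic}
Let $M$ be $\rho$-regular, and let $A$ be an image set with $|A|\ge\rho$. Then the following hold:
\begin{enumerate}[\rm (i)]
\item there is a retraction of $[n]$ onto $A$;
\item every morphism $f$ with domain $A$ and rank at least $\rho$ splits;
\item for such an $f$, some image set $C\subseteq A$ is a transversal of $\ker(f)$, and for every such $C$ there is a retraction of $A$ onto $C$ with kernel $\ker(f)$;
\item every image set $B\subsetneq A$ is contained in a child of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). If $A=\im(\alpha)$ and $\alpha\gamma\alpha=\alpha$, take $\varepsilon=\gamma\alpha$.

(ii). Let $f$ be the restriction of $\beta$. The element $\varepsilon\beta$ has image $Af$, so it has a section $h$. Then $h\varepsilon$ is a section of $f$.

(iii). The image of a section is a transversal. Given $C$, part (ii) shows that the bijection $f|_C\colon C\to Af$ is an isomorphism, and $f(f|_C)^{-1}$ is the required retraction.

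(iv). Write $B=\im(x_1\cdots x_l)$ with $x_i\in X$, and put $B_i=\im(x_i\cdots x_l\varepsilon)$. Then $B=B_1\subseteq\cdots\subseteq B_{l+1}=A$, and $|B_{i+1}\setminus B_i|\le k$ because $x_i$ has defect at most $k$. The last $B_i$ different from $A$ is a child.
\end{proof}

The algorithm descends through the ranks, keeping at each moment only one image set from each isomorphism class in a window of $k$ sizes. An \textit{$r$-system} consists of a set $\OO$ of pairwise non-isomorphic image sets and a set $F$ of morphisms between members of $\OO$, such that:
\begin{enumerate}[(S1)]
\item $r-k<|A|\le r$ for all $A\in\OO$, and every member of $F$ has defect at most $k$;
\item every morphism between members of $\OO$ is a (possibly empty) composite of members of $F$;
\item every image set of size at most $r$ is isomorphic to an image set contained in a member of $\OO$.
\end{enumerate}
We only consider $r\le n+k-1$. For $r=n+k-1$, the pair $(\{[n]\},X)$ is an $r$-system.

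The \textit{search digraph} of an $r$-system has as vertices the pairs $(A,C)$ with $A\in\OO$, $C\subseteq A$ and $|C|\ge r-2k$. It has an arc from $(A,C)$ to $(B,Cf)$ for each $f\colon A\to B$ in $F$, provided that the latter pair is a vertex. There are at most $|\OO|(n+1)^{2k}$ vertices.

Suppose that $M$ is $(r-k+1)$-regular, and let $C\subseteq A$ and $C'\subseteq B$ be image sets, where $A,B\in\OO$. Any morphism $C\to C'$ extends to a morphism $A\to B$: follow an element of $M$ that induces it by a retraction onto $B$. So by (S2), when $|C'|\ge r-2k$, \textit{there is a morphism from $C$ onto $C'$ if and only if $(B,C')$ can be reached from $(A,C)$}. A path supplies such a morphism, together with an extension to $A$.

\subsection{The algorithm}

In the next two lemmas, ``polynomial'' means polynomial in $n$, $|\OO|$ and $|F|$.

\begin{lemma}\label{lem:test}
Suppose that $M$ is $(r-k+1)$-regular. Given an $r$-system $(\OO,F)$, we can decide in polynomial time whether $M$ is $(r-2k)$-regular.
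\end{lemma}
\begin{proof}
We first show that $M$ is $(r-2k)$-regular if and only if every morphism between members of $\OO$ of rank at least $r-2k$ splits. Necessity is Lemma~\ref{lem:basic}(ii).

For sufficiency, let $\alpha\in M$ with $r-2k\le\rk(\alpha)\le r-k$. Write $\alpha=\beta\gamma$, where $\beta$ is the shortest prefix of a word for $\alpha$ that has rank at most $r$. Then $\rk(\beta)>r-k$, so $\beta$ has a section $h$. By (S3) there are isomorphisms $\varphi\colon C\to\im(\beta)$ and $\psi\colon\im(\alpha)\to C'$, where $C\subseteq A$ and $C'\subseteq B$ for some $A,B\in\OO$. Let $\varepsilon$ be a retraction of $A$ onto $C$. The morphism $\varepsilon\varphi\gamma\psi\colon A\to B$ has image $C'$, so it has a section $g$. Then $\psi g\varepsilon\varphi h$ is a section of $\alpha$.

Now $f\colon A\to B$ splits exactly when a vertex $(A,C)$, with $C$ a transversal of $\ker(f)$, can be reached from $(B,Af)$. So it remains to list the tuples $(A,B,\ker(f),Af)$ for the morphisms $f$ of rank at least $r-2k$. Such an $f$ has defect at most $2k$, so its non-singleton kernel classes cover at most $4k$ points. Fix $A$ and a set $U\subseteq A$ with $|U|\le4k$. The triple $(B,Af,f|_U)$ takes polynomially many values, and it determines the corresponding triple of $ff'$ for every $f'\in F$ with domain $B$. Hence all the triples that occur can be found by a search starting from the identity. Retain those for which $f|_U$ has the same defect as $f$. For these, $\ker(f)$ consists of $\ker(f|_U)$ and singletons. As $A$ and $U$ vary we obtain the required list.
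\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $M$ is $(r-2k)$-regular. Given an $r$-system $(\OO,F)$, we can compute in polynomial time an $(r-1)$-system $(\OO',F')$ such that $\OO'$ contains every member of $\OO$ of size less than $r$, and $|F'|\le|\OO'|^2(n+1)^{4k+2}$. For each $A\in\OO$ of size $r$ we can also compute:
\begin{enumerate}[\rm (a)]
\item the children of $A$, each with an isomorphism to a member of $\OO'$;
\item generators for $\Aut(A)$;
\item a list of retractions of $A$ onto children, such that the kernel of every non-injective morphism $A\to A$ contains the kernel of one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A\in\OO$ have size $r$. Its children are found by searching from $(A,A)$, and this gives a morphism $f$ from $A$ onto each child $C$. Since $f$ splits, a second search finds a morphism $g\colon A\to A$ taking $C$ to a transversal of $\ker(f)$. Then $gf$ induces a permutation $\pi$ of $C$, and $\varepsilon_C=gf\pi^{-1}$ is a retraction of $A$ onto $C$.

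An injective morphism from $A$ to a member of $\OO$ is bijective by (S1). It is therefore an isomorphism, and its codomain is $A$. Hence, in a composite of members of $F$ starting at $A$, the first factor outside $\Aut(A)$ is not injective. It follows that $F\cap\Aut(A)$ generates $\Aut(A)$, giving (b). It also follows that the kernel of every non-injective morphism $A\to A$ contains $\ker(gf)$ for some $g\in\Aut(A)$ and some non-injective $f\in F$ with domain $A$. Each of these kernels is generated by at most $k$ pairs, so there are at most $n^{2k}$ of them, and they can be listed as orbits of $\Aut(A)$. By Lemma~\ref{lem:basic}(iii), each has a child as a transversal, and any such child determines a retraction. This gives (c).

\medskip\noindent\textbf{New generators.}
Define the \textit{pieces} of $A\in\OO$ to be its children if $|A|=r$, and $A$ itself otherwise. Consider the following morphisms, all of defect at most $k$:
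\begin{itemize}
\item for each $f\colon A\to B$ in $F$ and each piece $C$ of $A$, the restriction $f|_C\colon C\to C'$, where $C'$ is one chosen piece of $B$ containing $Cf$;
\item for any two children $C,C'$ of the same $A\in\OO$ of size $r$, the restriction $\varepsilon_{C'}|_C\colon C\to C'$.
\end{itemize}
In the first case $C'$ exists by Lemma~\ref{lem:basic}(iv), since $|Cf|<r$.

These generate all morphisms between pieces. Indeed, let $h\colon C\to C'$ be a morphism from a piece of $A$ to a piece of $B$. Extend it to a morphism $A\to B$, factorise this over $F$, and restrict the factors one after another. We obtain a composite of morphisms of the first kind that agrees with $h$ and whose codomain is some piece $C''$ of $B$. If $C''\ne C'$, follow it by $\varepsilon_{C'}|_{C''}$, which fixes $Ch$ pointwise.

Bijective morphisms between pieces are isomorphisms, so the search digraph sorts the pieces into isomorphism classes. Let $\OO'$ be a set of representatives that includes the members of $\OO$ of size less than $r$. For each piece $C$ choose an isomorphism $\varphi_C$ to its representative, the identity if $C\in\OO'$. This gives (a). Replace each generator $h\colon C\to C'$ by $\varphi_C^{-1}h\varphi_{C'}$, and call the resulting set $F^+$. Then $(\OO',F^+)$ satisfies (S1) and (S2) for $r-1$. It satisfies (S3) because every image set of size less than $r$ in a member of $\OO$ lies in a piece.

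\medskip\noindent\textbf{Discarding generators.}
Say that two members of $F^+$ have the same \textit{type} if they have the same domain, codomain, kernel and image. The image omits fewer than $2k$ points of the codomain, so there are at most $|\OO'|^2(n+1)^{4k}$ types. Let $f_1,\ldots,f_t\colon A\to B$ be the members of one type, with image $C$. Then $f_i=f_1\theta_i$ for unique permutations $\theta_i$ of $C$. Keep $f_1$, and for $i>1$ keep $f_i$ exactly when $\theta_i\notin\genset{\theta_1,\ldots,\theta_{i-1}}$. At most $1+\log_2 n!\le(n+1)^2$ members of each type are kept, so the set $F'$ of kept morphisms has the stated size.

We show, by downward induction on the rank, that each $f_i$ is a composite of members of $F'$. Since $|C|\ge r-2k$, the morphism $f_1$ has a section, and this extends to a morphism $g\colon B\to A$. Factorise $g$ over $F^+$. As $g$ is injective on $C$, every factor has rank at least $|C|$. The factors of larger rank are composites over $F'$ by induction. A factor of rank exactly $|C|$ receives the current image of $C$ as a transversal of its kernel, and maps it onto its own image. Replacing that factor by a kept morphism of the same type therefore does not alter the successive images of $C$.

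So there is a composite $g'$ over $F'$ with $Cg'=Cg$. Then $g'f_1$ induces a permutation $\pi$ of $C$, and $g'f_j$ induces $\pi\theta_j$. Since $\theta_1=1$, the finite group generated by the $\pi\theta_j$ with $f_j$ kept contains $\theta_i$. Hence
$$f_i=f_1\theta_i=f_1(g'f_{j_1})\cdots(g'f_{j_s})$$
for some kept $f_{j_1},\ldots,f_{j_s}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Start with $r=n+k-1$ and the system $(\{[n]\},X)$. Permutations are regular, so $M$ is $(r-k+1)$-regular. Apply Lemma~\ref{lem:test}, and stop if $M$ is found not to be regular. Otherwise apply Lemma~\ref{lem:step} and decrease $r$ by one; the hypothesis of Lemma~\ref{lem:test} again holds. Continue until $r=0$.

The members of each $\OO$ are pairwise non-isomorphic images of idempotents, so $|\OO|$ is at most the number of regular $\J$-classes of $M$. The bound on $|F'|$ now shows that the total time is as claimed.

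Suppose that the process reaches $r=0$, so that $M$ is regular. Call the sets that occur in the systems \textit{representatives}. Each representative $A$ occurs in the $|A|$-system, so the data (a)--(c) have been computed for it. By (S3), every image set is isomorphic to exactly one representative. This proves (i).

For (ii), we decide whether an arbitrary function $h\colon A\to B$ between representatives is a morphism, beginning with $\alpha\colon[n]\to[n]$.
\begin{enumerate}
\item Suppose that $h$ is not injective. Look in the list (c) for a retraction $\varepsilon\colon A\to C$ with $\ker(\varepsilon)\subseteq\ker(h)$. If $h$ is a morphism then there is one, because $h$ followed by a section is a morphism $A\to A$ with the same kernel. If there is none, return \textit{No}. Otherwise $h=\varepsilon h$, so $h$ is a morphism exactly when $\varphi_C^{-1}h$ is. Continue with the latter.
\item Suppose that $h$ is injective but not surjective. If no child of $B$ contains $Ah$, return \textit{No}, by Lemma~\ref{lem:basic}(iv). If a child $C$ does, then $h$ is a morphism exactly when $h\varphi_C$ is. Continue with the latter.
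\item Suppose that $h$ is bijective. Return \textit{Yes} if $A=B$ and $h\in\Aut(A)$, and \textit{No} otherwise.
\end{enumerate}
The first two steps decrease $|A|+|B|$, so there are at most $2n$ steps.
\end{proof}

In a regular $M$, if $\beta=\gamma\alpha\delta$ has the same rank as $\alpha$, then $\delta$ induces an isomorphism $\im(\alpha)\to\im(\beta)$. So distinct comparable $\J$-classes have distinct ranks. Thus the algorithm takes polynomial time for every regular $\genset X$ whose ideals form a chain, whether or not it contains any arcs.

\subsection{Connected graphs}\label{sec:derived}

For a connected graph $G$ on $[n]$, $n\ge2$, the descent through the ranks can be described explicitly. Fix a spanning tree $T$ in which, after relabelling, $n$ is a leaf. If $n=v_0,v_1,\ldots,v_l=v$ is the path in $T$ from $n$ to $v$, put
$$p_v=(v_1\to v_0)(v_2\to v_1)\cdots(v_l\to v_{l-1}),\qquad q_v=(v_{l-1}\to v_l)\cdots(v_1\to v_2)(v_0\to v_1).$$
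Then $p_v$ slides $[n-1]$ to $[n]\setminus\{v\}$, and $q_v$ slides it back. For a monoid $M\le\Tran_n$ containing $\genset G$, let $M'\le\Tran_{n-1}$ consist of the restrictions of those elements of $M$ that map $[n-1]$ into itself.

Suppose that $\alpha\in\Tran_n$ identifies the ends of an edge $\{a,b\}$ of $G$, and that $c\notin\im(\alpha)$. Let $\alpha'\in\Tran_{n-1}$ be the restriction of $p_a\alpha q_c$. Then
\begin{equation}\label{eq:factor}
\alpha=(a\to b)\,q_a\,\alpha'\,p_c,
\end{equation}
and so $\alpha\in M$ if and only if $\alpha'\in M'$.

For a block $B$ of $G$, let $B^\circ$ be $B$ without its vertex nearest to $n$. These sets partition $[n-1]$. Let $\Gamma(B)$ be the group on $B^\circ$ given by Theorem~\ref{th:wilson}, and let $\Gamma(G)\le\Sym_{n-1}$ be the direct product of these groups. The \textit{derived graph} $G'$ has vertex set $[n-1]$. Distinct vertices $x\in B^\circ$ and $y\in C^\circ$ are adjacent in $G'$ when the blocks $B$ and $C$ have a vertex in common, with one exception: if $B=C$ is a cycle, then $x$ and $y$ must be consecutive in the cyclic order on $B^\circ$.

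\begin{theorem}\label{th:derived}
Let $G$ be a connected graph and $\alpha\in\Tran_n$. Then $\alpha\in\genset G$ if and only if $\alpha$ identifies the ends of some edge and $\alpha'\in\Gamma(G)\cup\genset{G'}$. Any choice of $a,b,c$ may be used to form $\alpha'$.
\end{theorem}
\begin{proof}
A product of arcs identifies the ends of its first arc. So by \eqref{eq:factor} it suffices to prove that $M'=\Gamma(G)\cup\genset{G'}$, where $M=\genset G^1$.

Put a pebble on each vertex of $[n-1]$, named after that vertex, and call the unoccupied vertex the \textit{hole}. After any sequence of slides, the pebbles from $B^\circ$ occupy all vertices of $B$ except the one nearest to the hole. Indeed, a slide along an edge of a block $E$ moves a pebble from $E^\circ$, and does not change which vertex of any other block is nearest to the hole. Thus the pebbles from $B^\circ$ move just as they would in $B$ alone. In particular, the permutations of $[n-1]$ realised by slides form $\Gamma(G)$, as in~\cite[Theorem~1(3)]{HNP17}.

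\begin{claim}\label{cl:adjacent}
Two pebbles can be slid to the ends of an edge if and only if they are adjacent in $G'$.
\end{claim}
\begin{proof}
Suppose that $x\in B^\circ$ and $y\in C^\circ$ lie at the ends of an edge of a block $E$. At least one end holds a pebble from $E^\circ$, so we may assume that $B=E$. Then the position of $y$ lies in $B\cap C$. If $B=C$ is a cycle, then $x$ and $y$ are consecutive, because slides preserve the cyclic order.

Conversely, suppose that $B\ne C$ have a common vertex $v$. Move the hole to $v$. The groups in Theorem~\ref{th:wilson} are transitive, so $x$ and $y$ can be brought next to $v$; now slide $x$ to $v$. If $B=C$, then $B^\circ$ contains an edge of $G$, and $\Gamma(B)$ is transitive on the edges of $G'$ inside $B^\circ$.
\end{proof}

If slides bring $x$ and $y$ to the ends $a$ and $b$ of an edge, then applying $(a\to b)$ and undoing the slides induces $(x\to y)$. Hence $M'$ contains the monoid $N$ generated by $\Gamma(G)$ and the arcs of $G'$.

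\begin{claim}
$M'=N$.
\end{claim}
\begin{proof}
We show by induction on length that every product of arcs of $G$ agrees on $[n-1]$ with $\sigma p_v$, for some $\sigma\in N$ and some $v$. Multiply $\sigma p_v$ by an arc $(a\to b)$. If $v=a$, nothing changes. If $v=b$, then $p_b(a\to b)$ agrees on $[n-1]$ with $gp_a$ for some $g\in\Gamma(G)$. Otherwise $p_v(a\to b)$ agrees on $[n-1]$ with $(aq_v\to bq_v)p_v$, and the first factor is an arc of $G'$ by Claim~\ref{cl:adjacent}.

If $\sigma p_v$ maps $[n-1]$ into itself and $v\ne n$, then $v_1\notin\im(\sigma)$. So the first arc of $p_v$ may be omitted, and its other arcs belong to $G'$ by Claim~\ref{cl:adjacent}.
\end{proof}

The group $\Gamma(G)$ preserves $G'$, so $N=\Gamma(G)\cup\genset{G'}\Gamma(G)$. It remains to show that $(a\to b)g\in\genset{G'}$ for each arc $(a\to b)$ of $G'$, each block $B$ and each $g\in\Gamma(B)$ with $g\ne1$. For this it is enough to realise the restriction of $g$ to $[n-1]\setminus\{a\}$ by slides in $G'$. If $G=B$, then either $G'$ is complete, or it is a cycle and $g$ is a rotation. In both cases Lemma~\ref{lem:slide} and Theorem~\ref{th:wilson} apply.

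Otherwise, every vertex of $G'$ outside $B^\circ$ is adjacent to all or none of $B^\circ$, and $G'$ is connected. So there is a vertex $c\notin B^\circ$ adjacent to all of $B^\circ$. If $a\notin B^\circ$, we can choose $c$ so that the hole can be moved from $a$ to $c$ along a path avoiding $B^\circ$, and we move it there. The subgraph induced by $B^\circ\cup\{c\}$ is non-separable and contains a triangle, so its group in Theorem~\ref{th:wilson} is symmetric. Realise $g$ inside this subgraph, and then undo the initial slides.
\end{proof}

For example, if $G$ is a tree, then $\Gamma(G)$ is trivial and $G'$ is the line graph of $G$. Iterating the proof shows that the maximal subgroups of $\genset G$ are $\Gamma(G),\Gamma(G'),\Gamma(G''),\ldots$, which is another description of the groups found in~\cite{HNP17}.

If $G$ is non-separable and is not bipartite, a cycle or $\theta_0$, then $\Gamma(G)=\Sym_{n-1}$ and $\genset{G'}=\Sing_{n-1}$. So $\genset G$ consists of all the maps that are not proper colourings of $G$. Colourings already feature in a talk of Gadouleau on these semigroups~\cite{G15}, and we do not claim this special case as new.

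\subsection{Hardness results}

Pebble motion on digraphs, without merging, is NP-complete by results of Nebel~\cite{N19,N22}, and our proof of membership in NP follows his. The point of the next theorem is that two strong components suffice.

\begin{theorem}\label{th:np}
Given a digraph $D$ and a transformation $\alpha$, it is NP-complete to decide whether $\alpha\in\genset D$, even if $D$ has only two strong components.
\end{theorem}
\begin{proof}
We may assume that every strong component is a graph. Put a pebble on each vertex, and delete from a word for $\alpha$ the arcs that move no pebble. Fewer than $n$ of the remaining arcs merge pebbles, and at most $n^2$ pass between strong components. The stretches between these consist of slides, which can be shortened by Theorem~\ref{th:kms}. So the problem is in NP.

Deciding whether a $d$-regular graph $H$ on $[m]$ has a clique of size $t$ is NP-complete, since the independent set problem is NP-complete for cubic graphs~\cite{GJ79}. We may assume that $2\le t\le d+1$. Put $s=2md+1$ and $L=td+t(t-1)$, so that $L<s$.

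One strong component of $D$ is a path $c_1,\ldots,c_{m+1}$. The other is a tree $Z$ consisting of a centre and $md+1$ legs, each a path with $s+2$ vertices. There is one leg for each ordered pair $(u,v)$ of adjacent vertices of $H$, and its leaf has an arc to every $c_i$. The remaining leg has leaf $z$, and its vertex at distance $L$ from $z$ has an arc to $c_{t+1}$. Let $\alpha$ map the leaf of the leg $(u,v)$ to $c_u$, and the neighbour of that leaf in $Z$ to $c_v$. Let it map $z$ and every $c_i$ to $c_{m+1}$, and fix all other vertices. Call the $s$ pebbles that must leave $Z$ \textit{special}. We show that $\alpha\in\genset D$ if and only if $H$ has a clique of size $t$.

($\Rightarrow$) In a word for $\alpha$, pebbles with different destinations never merge, and the fixed pebbles never leave $Z$. So at most $s$ vertices of $Z$ are ever empty. Until a special pebble reaches the centre, no pebbles merge in $Z$, and so none pass each other on a leg. The first special pebble to reach the centre would therefore leave at least $s+1$ empty vertices behind it, which is impossible. Hence each special pebble leaves from its own leg, and on the leg $(u,v)$ the outer one leaves first.

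Just before the pebble $z$ leaves, there are $L$ empty vertices behind it, so at least $L$ special pebbles have already left. Let $\{c_u:u\in U\}$ be their destinations. Arcs of a path preserve order, so these pebbles lie to the left of $c_{t+1}$ when $z$ arrives there. Hence $|U|\le t$. The number that have left is at most $d|U|$ plus the number of ordered adjacent pairs in $U$. This reaches $L$ only if $U$ is a clique of size $t$.

($\Leftarrow$) Let $U=\{u_1<\cdots<u_t\}$ be a clique. Sweep the path into $c_{m+1}$. Remove the outer pebble from each leg $(u,v)$ with $u\in U$, and also the inner one if $v\in U$, putting those destined for $c_{u_i}$ on $c_i$. Now $Z$ has exactly $L$ empty vertices. By Lemma~\ref{lem:slide}, slides can make these the last $L$ vertices of the leg of $z$. As above, $z$ remains the outermost pebble on its leg, so it is now at the exit. Move it to $c_{t+1}$ and on to $c_{m+1}$, and undo the slides of the other pebbles. Move the pebbles on $c_i$ to $c_{u_i}$ for $i=t,\ldots,1$. Finally, send the remaining special pebbles through their leaves to their destinations, outer ones first.
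\end{proof}

In these digraphs, image sets meeting each strong component in equally many points are isomorphic. So $\genset D$ has at most $(n+1)^2$ regular $\J$-classes, and regularity cannot be omitted from Theorem~\ref{th:main}(ii) unless $\mathrm P=\mathrm{NP}$. Nor can the bound on the defect.

\begin{proposition}
Membership is NP-hard for regular subsemigroups of $\Tran_n$ with at most $n$ $\J$-classes.
\end{proposition}
\begin{proof}
Let $S=\genset{\Sym_n,\tau}$ with $\tau$ singular. Permutations take any set to any other of the same size, so $S$ is regular and its $\J$-classes are determined by rank, as in Proposition~\ref{prop:green}. In a set of size at most $\rk(\tau)$, any one pair can be merged, and no other, by a permutation followed by $\tau$. Hence a singular $\alpha$ lies in $S$ exactly when $\ker(\alpha)\supseteq\ker(g\tau)$ for some $g\in\Sym_n$. Let the kernel classes of $\tau$ have sizes $a_1,\ldots,a_{3m}$, and let $\alpha$ have $m$ kernel classes of equal size. The condition then expresses \textsc{3-Partition}, which is NP-complete with its input in unary~\cite{GJ79}.
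\end{proof}

\section{Presentations}\label{sec:pres}

In this section we build a presentation for a monoid $M$ from one for the monoid $M'$ of Section~\ref{sec:derived}, by a rewriting of Reidemeister--Schreier type. Let $M\le\Tran_n$ be an arc-connected monoid with graph $G$, and suppose that \textit{every singular element of $M$ identifies the ends of an edge of $G$}. Let $T$, $p_v$ and $q_v$ be as before, and let $e$ be the arc of $T$ leaving the leaf $n$.

Let $E$ be the set of arcs of $G$. Let $\genset{P\mid Q}$ and $\genset{Z\mid R}$ be monoid presentations for $M\cap\Sym_n$ and $M'$, respectively. The elements of $P$ permute $E$ by conjugation. We let $z\in Z$ stand for the element of $M$ that applies $e$ and then $z$. For $v\in[n]$ and $x\in E\cup P$, put $v*x=a$ if $x=(a\to b)$, and $v*x=vx$ if $x\in P$. Then $p_vxq_{v*x}$ maps $[n-1]$ into itself. Let $w_{v,x}\in Z^*$ represent its restriction.

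\begin{theorem}\label{th:pres}
The monoid $M$ is presented by the generators $E\cup P\cup Z$ and the following relations, in which all arcs range over $E$:
\begin{align}
(a\to b)(a\to c)&=(a\to b) &&\text{($b=c$ allowed)},\tag{R1}\\
(a\to b)(b\to a)&=(b\to a),\tag{R2}\\
(a\to b)(c\to d)&=(c\to d)(a\to b)&&\text{if } a\notin\{c,d\},\ c\notin\{a,b\},\tag{R3}\\
(a\to b)(b\to c)(a\to b)&=(a\to b)(b\to c)&&\text{if } a\ne c,\tag{R4}\\
(a\to b)\,g&=g\,(ag\to bg)&&\text{for } g\in P,\tag{R5}\\
ez&=z=ze&&\text{for } z\in Z,\tag{R6}\\
e\,p_v\,x\,q_{v*x}&=e\,w_{v,x}&&\text{for } v\in[n],\ x\in E\cup P,\tag{R7}\\
u&=u'&&\text{for } (u,u')\in Q,\tag{R8}\\
eu&=eu'&&\text{for } (u,u')\in R.\tag{R9}
\end{align}
\end{theorem}
\begin{proof}
The relations hold in $M$, and the generators generate $M$ by \eqref{eq:factor}. Let $\approx$ be the congruence defined by the relations. The words with invertible values are those in $P^*$, and (R8) deals with these. Call all other words \textit{singular}.

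Say that a word $w$ \textit{vacates} $v$ if $w(v\to u)\approx w$ for some neighbour $u$ of $v$. By (R1) this then holds for every neighbour. Say that $w$ \textit{absorbs} the edge $\{a,b\}$ if $(a\to b)w\approx w$. By (R2) this does not depend on the direction of the arc. By (R5), if $w$ vacates $v$ and $g\in P$, then $wg$ vacates $vg$. By (R1), (R5) and (R6), every singular word vacates some vertex and absorbs some edge.

If $w$ vacates $v$ and $u$ is adjacent to $v$, then $w(u\to v)$ vacates $u$, and $w(u\to v)(v\to u)\approx w$ by (R2). Applying this along a path of $T$ gives two rules. If $w$ vacates $n$, then $wp_v$ vacates $v$. If $w$ vacates $v$, then $wq_v$ vacates $n$ and $wq_vp_v\approx w$.

\begin{claim}\label{cl:rewrite}
If $w$ begins with $e$ and vacates $c$, then $w\approx yp_c$ for some $y\in eZ^*$.
\end{claim}
\begin{proof}
Each $y\in eZ^*$ vacates $n$. If $x\in E\cup P$, then $yp_vx$ vacates $v*x$, and so by (R7)
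$$yp_vx\approx y\,e\,p_vxq_{v*x}\,p_{v*x}\approx(yw_{v,x})\,p_{v*x}.$$
If $x\in Z$, then $x\approx ex$. Since $v*e=n$ and $p_n$ is empty, $yp_vx\approx(yw_{v,e}x)p_n$. Rewrite the word $w(c\to d)\approx w$ from left to right by these rules. The last step produces $p_c$.
\end{proof}

\begin{claim}\label{cl:common}
Two words with the same value are equivalent if they absorb a common edge and vacate a common vertex.
\end{claim}
\begin{proof}
Let $w$ absorb $\{a,b\}$ and vacate $c$. Since $(a\to b)$ vacates $a$, Claim~\ref{cl:rewrite} gives
$$w\approx(a\to b)\,q_a\,e\,p_a\,w\approx(a\to b)\,q_a\,y\,p_c$$
for some $y\in eZ^*$. On $[n-1]$ the word $y$ acts as $p_awq_c$, which depends only on the value of $w$. By (R6) and (R9), two words in $eZ^*$ with the same action on $[n-1]$ are equivalent.
\end{proof}

\begin{claim}
A singular word $w$ with value $\alpha$ absorbs every edge whose ends $\alpha$ identifies, and vacates every vertex outside $\im(\alpha)$.
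\end{claim}
\begin{proof}
Let $w$ absorb $\{a,b\}$ and vacate $c$. Suppose that $\alpha$ identifies the ends of another edge $\{a',b'\}$. Name the ends so that $a\notin\{a',b'\}$ and $a'\notin\{a,b\}$. The word $(a\to b)(a'\to b')w$ has value $\alpha$, vacates $c$, and absorbs both edges by (R1) and (R3). By Claim~\ref{cl:common} it is equivalent to $w$, so $w$ absorbs $\{a',b'\}$.

Now let $c'\ne c$ lie outside $\im(\alpha)$, so that $n\ge3$. There is a word $t$ consisting of two arcs, with tails $c$ and $c'$, that vacates both vertices. If $c$ and $c'$ have neighbours $d$ and $d'$ outside $\{c,c'\}$, take $t=(c\to d)(c'\to d')$ and use (R3). Otherwise one of them, $u$, has the other, $u'$, as its only neighbour. Then $u'$ has a neighbour $d\ne u$, and we take $t=(u\to u')(u'\to d)$ and use (R4). The word $wt$ has value $\alpha$, absorbs $\{a,b\}$ and vacates $c$. So $w\approx wt$ by Claim~\ref{cl:common}, and $w$ vacates $c'$.
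\end{proof}

Thus any two singular words with the same value satisfy the hypothesis of Claim~\ref{cl:common}.
\end{proof}

\begin{corollary}\label{cor:pres}
An arc-connected submonoid $M$ of $\Tran_n$ generated by maps of defect at most $1$ has a presentation with $O(n^3)$ generators and $O(n^5)$ relations, each of length $O(n^2)$. If $D$ is strongly connected, then $\genset D$ has a presentation on the arcs of $D$ with $O(n^5)$ relations of polynomial length.
\end{corollary}
\begin{proof}
Number the vertices so that every $[m]$ induces a subtree of $T$. Let $M_m\le\Tran_m$ consist of the restrictions of those elements of $M$ that map $[m]$ into itself. For $m\ge2$ it is arc-connected. Collapsing the leaves $n,\ldots,m+1$ in turn gives a retraction onto $[m]$, and it follows that $(M_m)'=M_{m-1}$.

If a product of generators is not injective on $[m]$, then its shortest such prefix identifies exactly one pair $\{a,b\}\subseteq[m]$. Follow this prefix by slides taking its image of $[m]$ to $[m]\setminus\{a\}$. A power of the result restricts to $(a\to b)$. So Theorem~\ref{th:pres} applies to $M_2,\ldots,M_n$ in turn, starting from the trivial monoid $M_1$.

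For the group $M_m\cap\Sym_m$, take as generators the $O(m^2)$ coset representatives in a stabiliser chain. Each element has a normal form of length at most $m$, and we obtain a presentation by equating every word of length at most two with its normal form. By \eqref{eq:factor} and induction, every element of $M_m$ is then a word of length $O(m^2)$. So step $m$ adds $O(m^2)$ generators and $O(m^4)$ relations of length $O(m^2)$, and lengthens each side of an older relation by one letter. This proves the first statement.

If $M=\genset D^1$, we may take $P=\varnothing$ in the last step. No relation then has an empty side, so we have a semigroup presentation for $\genset D$. Every generator is a word of polynomial length in the arcs of $D$, as in the first paragraph of the proof of Theorem~\ref{th:np}. Substituting these words eliminates the other generators.
\end{proof}

For $M=\genset G^1$, the graphs and groups occurring in this presentation are the iterated derived graphs of $G$ and their groups $\Gamma$. The corollary fails for general digraphs.

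\begin{proposition}
For every $m\ge1$ there is an acyclic digraph $D$ with $2m+2$ vertices such that every presentation for $\genset D$ on the arcs of $D$ has at least $2^m$ relations.
\end{proposition}
\begin{proof}
Take layers $\{s\},V_1,\ldots,V_m,\{t\}$ with $|V_i|=2$. Let $D$ have all arcs from each layer to the next, together with $(s\to t)$. As $D$ is acyclic, a word moves exactly the tails of its arcs, so the two sides of a relation have the same tails. For any choice of $v_i\in V_i$ we have
$$(s\to t)(v_1\to v_2)\cdots(v_m\to t)=(s\to v_1)(v_1\to v_2)\cdots(v_m\to t).$$
In a derivation of this equality, some step $w_1uw_2\mapsto w_1u'w_2$ changes the first arc with tail $s$ from $(s\to t)$ to a different arc. These two arcs must lie in $u$ and $u'$, respectively. Hence $su'=su=t$, and $u'$ carries $s$ through every layer. All tails of $u'$ lie in $\{s,v_1,\ldots,v_m\}$, so they form exactly this set. Thus different choices of $v_1,\ldots,v_m$ require different relations.
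\end{proof}

\section{Congruences}\label{sec:cong}

Let $S\le\Tran_n$ be any arc-connected semigroup; here there is no condition on the generators. Let $I_r$ be the set of elements of $S$ of rank at most $r$, and let $W_r$ be the group of permutations of $[r]$ induced by $S^1$. If $|B|=r$ and $N\trianglelefteq W_r$, let $N_B$ be the group on $B$ obtained from $N$ by conjugating with a bijection $[r]\to B$ induced by $S^1$. By Lemma~\ref{lem:slide}, such bijections exist and any two differ by an element of $W_r$, so $N_B$ is well defined. Put
$$\rho_{r,N}=\{(\alpha,\alpha):\alpha\in S\}\ \cup\ (I_{r-1}\times I_{r-1})\ \cup\ \{(\alpha,\alpha\theta):\alpha\in S,\ \rk(\alpha)=r,\ \theta\in N_{\im(\alpha)}\}.$$
The proof below follows Mal'cev's strategy~\cite{M52}. The separation properties on which that strategy depends (compare~\cite{ER23}) are supplied here by paths in the graph of $S$.

\begin{theorem}\label{th:cong}
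The congruences of an arc-connected semigroup $S$ are the universal relation and the relations $\rho_{r,N}$, where $r$ is the rank of an element of $S$ and $N\trianglelefteq W_r$.
\end{theorem}
\begin{proof}
Multiplying a pair $(\alpha,\alpha\theta)$ on either side gives another pair of the same form, or else a pair in $I_{r-1}\times I_{r-1}$. So $\rho_{r,N}$ is a congruence. Conversely, let $\sigma$ be a congruence other than equality, which is $\rho_{1,\{1\}}$. Say that $I_r$ is \textit{collapsed} if it lies in one $\sigma$-class.

First, $I_1$ is collapsed. It consists of all the constant maps, so $\sigma$ induces an equivalence on $[n]$ that is preserved by $S$. Multiplying two distinct related elements on the left by a suitable constant shows that some class has at least two points. If $x\ne y$ lie in that class and $x'$ is adjacent to $x$, then applying $(x\to x')$ shows that $x'$ lies in it too. So the class is $[n]$.

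\begin{claim}\label{cl:collapse}
Let $(\alpha,\beta)\in\sigma$ with $r=\rk(\alpha)\ge\rk(\beta)$. If $\alpha$ and $\beta$ have different kernels or different images, then $I_r$ is collapsed.
\end{claim}
\begin{proof}
We may assume that $r\ge2$. If the kernels differ, then some points $x,y$ are identified by $\beta$ but not by $\alpha$. For $2\le j\le r$, choose $\gamma\in S^1$ whose image is a set of size $j$ that contains $x,y$ and on which $\alpha$ is injective. Then $\rk(\gamma\beta)<\rk(\gamma\alpha)=j$. By Proposition~\ref{prop:green}(iii), every element of $I_j$ is related to an element of $I_{j-1}$. So $I_r$ is collapsed, by induction on $j$.

Suppose instead that the kernels agree and the images $A$ and $B$ differ. If $A\cap B=\varnothing$, multiply on the right by the arcs of a shortest path from $A$ to $B$, in order. This fixes $B$ pointwise and replaces one point of $A$ by a point of $B$. The images still differ, since $r\ge2$. So we may assume that $A\cap B\ne\varnothing$. Take a shortest path from the symmetric difference of $A$ and $B$ to $A\cap B$. Its interior avoids $A\cup B$, so the product of its arcs fixes one of $A,B$ pointwise and is not injective on the other. This gives related elements of ranks $r$ and $r-1$, and the first case applies.
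\end{proof}

Let $r$ be the largest rank of an element $\alpha$ related to some $\beta\ne\alpha$. If $I_r$ is collapsed, then $\sigma$ is universal or equals $\rho_{r+1,\{1\}}$. Suppose that it is not. By Claim~\ref{cl:collapse}, an element of rank $r$ is related only to elements with the same kernel and image. In particular, $\beta=\alpha\theta$ for a permutation $\theta\ne1$ of $\im(\alpha)$. Let $x$ be moved by $\theta$, and choose $\gamma\in S$ with $\im(\gamma\alpha)=\im(\alpha)\setminus\{x\}$. Then $\gamma\alpha$ and $\gamma\beta$ have rank $r-1$ and different images, so $I_{r-1}$ is collapsed.

Let $\varepsilon\in S$ be an idempotent with image $[r]$. The restriction of $\sigma$ to the group $\varepsilon W_r$ is a congruence, so $N=\{\theta\in W_r:(\varepsilon,\varepsilon\theta)\in\sigma\}$ is normal in $W_r$. Now let $\alpha$ and $\alpha\theta$ be any elements of $S$ of rank $r$ with the same kernel and the same image $B$. Let $p,q\in S^1$ induce mutually inverse bijections $[r]\to B$ and $B\to[r]$. As $\alpha$ is regular, there is $\gamma\in S^1$ such that $\gamma\alpha$ agrees with $p$ on $[r]$. Multiplying by $\varepsilon\gamma$ on the left and $q$ on the right takes $(\alpha,\alpha\theta)$ to $(\varepsilon,\varepsilon p\theta q)$. Multiplying by $\alpha q$ on the left and $p$ on the right takes it back. Hence $(\alpha,\alpha\theta)\in\sigma$ if and only if $\theta\in N_B$, and so $\sigma=\rho_{r,N}$.
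\end{proof}

We have $\rho_{r,N}\subseteq\rho_{s,N'}$ exactly when $r<s$, or $r=s$ and $N\le N'$. Together with the description of the maximal subgroups following Theorem~\ref{th:derived}, this determines the congruence lattice from the graph.

\begin{corollary}
Let $D$ be a strongly connected digraph on $n\ge2$ vertices, with underlying graph $G$. Write $G^{(0)}=G$ and $G^{(i+1)}=(G^{(i)})'$. The congruence lattice of $\genset D$ is the ordinal sum of the lattices of normal subgroups of $\Gamma(G^{(n-2)}),\ldots,\Gamma(G^{(1)}),\Gamma(G^{(0)})$, from bottom to top, with a greatest element adjoined.\qed
\end{corollary}

\end{document}
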